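\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Quantum isometries of matrix manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum isometries of the noncommutative real algebraic manifolds $X$ whose irreducible representations have dimension at most $d$, with no smoothness or connectedness assumption. Such a manifold carries a canonical connection, whose parallel rational functions define a finite quantum space $\Omega$. We prove that $G^+(X)$ acts on $\Omega$, and that $\Omega$ is the only source of quantum symmetries having no matrix model. If $\Omega$ is a point, for instance if the coordinate ring is a domain, then the irreducible representations of $C(G^+(X))$ have dimension at most $d^2$, and this is optimal. The same bound holds for faithful ergodic actions of Kac type on connected noncommutative spaces. At $d=1$ we obtain a formula for the quantum isometry group of any real algebraic subset of the sphere.
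\end{abstract}

\maketitle

\section*{Introduction}

Goswami and Joardar proved in \cite{gjo} that a compact connected Riemannian manifold has only classical isometries, and Goswami extended this to all smooth actions of compact quantum groups \cite{go2}. Connectedness, smoothness and commutativity are all needed. Wang's quantum permutation group $S_N^+$ acts on $N$ points \cite{wan}, and also on $N$ segments glued at an endpoint \cite{hua}. The half-liberated and twisted spheres of \cite{bgo}, \cite{ba1} have quantum isometry groups $O_N^*$ and $\bar O_N$. In \cite{ba2} Banica computed the quantum isometry groups of 9 spheres in which these three defects are combined, and asked which features of a manifold are responsible, in general, for its quantum symmetries.

We identify this feature for all the manifolds having a faithful matrix model. These are the manifolds $X$ of finite \emph{degree} $d$, the degree being the supremum of the dimensions of the irreducible representations of $C(X)$. They include the compact real algebraic sets, however singular, the rational noncommutative tori, and the 9 spheres of \cite{ba2} with the exception of the free one.

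When $X$ is noncommutative its quantum isometry group $G^+(X)$ need not be classical, even in the best cases. The appropriate rigidity property is that $G^+(X)$ has finite degree as well. The quantum groups of finite degree, studied in \cite{bch}, include the compact groups and $O_N^*,\bar O_N$. They exclude $O_N^+$ at $N\geq3$, and $S_N^+$ at $N\geq5$.

The $k$-dimensional representations of $X$ are $N$-tuples $p$ of self-adjoint $k\times k$ matrices. We call a tangent vector $v$ to this space horizontal when:
$$\sum_j\,[p_j,v_j]=0$$

The rational functions on $X$ which are constant in the horizontal directions form a finite dimensional $C^*$-algebra $C(\Omega)$, which depends only on $X$. Our results are as follows:
\begin{enumerate}
\item $G^+(X)$ acts on $\Omega$. The stabilizer of a minimal projection of $C(\Omega)$ acts on the corresponding fibre through a quantum group of degree at most $d^2$ (Theorems 4.2 and 4.3).

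\item If $\Omega$ is a point then $G^+(X)$ has degree at most $d^2$. This applies whenever the coordinate ring of $X$ is a domain, and the bound is optimal (Theorem 3.2 and Proposition 3.3).

\item A compact quantum group of Kac type acting faithfully and ergodically on a $C^*$-algebra of degree $d$ with no nontrivial projections has degree at most $d^2$ (Theorem 6.1).

\item For a real algebraic set $X\subset S^{N-1}_\mathbb R$, the quantum group $G^+(X)$ is an explicit subgroup of a free product of free wreath products, built from the classical isometries of the irreducible components (Theorem 5.2).
\end{enumerate}

Thus the three defects contribute to symmetries of infinite degree through a single mechanism: they create projections in the algebra of rational functions. In particular, singularities contribute nothing as long as that algebra is a division algebra.

The closest earlier results, besides \cite{gjo}, \cite{go2}, are algebraic. Etingof and Walton excluded genuine actions of semisimple Hopf algebras on commutative domains \cite{ewa}. This was extended to certain division algebras in \cite{cew}, again for finite dimensional Hopf algebras. Infinite dimensional Hopf algebras were treated in \cite{egm}, for commutative algebras with quadratically independent generators. Ergodic actions of the free quantum groups on connected classical spaces were excluded in \cite{ftw}.

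We use two ideas from these papers. One, from \cite{ewa}, is to study the images of the coaction at the various points of $X$. The other, from \cite{gjo}, is to compare different points by parallel transport. What replaces smoothness and commutativity is the fact that an affine action preserves the equation $\sum_j[p_j,v_j]=0$. This equation says that a certain 1-cocycle is harmonic, and we combine it with the familiar principle that a harmonic coboundary vanishes.

The plan is as follows. In 1--2 we construct $\Omega$ and prove the main technical result. In 3--4 we obtain the rigidity theorem and the action on $\Omega$. In 5--6 we treat the classical manifolds and the non-affine actions, and we list some questions.

\section{Matrix manifolds}

All algebras are complex and unital, and tensor products are algebraic unless otherwise stated. We write $M_k=M_k(\mathbb C)$, and $s_n$ for the standard polynomial in $n$ variables. By the Amitsur--Levitzki theorem, a $C^*$-algebra has degree at most $d$ precisely when it satisfies the identity $s_{2d}=0$, and this can be checked on a dense subalgebra. The degree of a compact quantum group $G$ is that of the full algebra $C(G)$. It is at most $d$ precisely when the Hopf $*$-algebra $\mathcal O(G)$ satisfies $s_{2d}$.

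\begin{definition}
A matrix manifold $X$ is given by a $C^*$-algebra $C(X)$ of degree $d<\infty$, with linearly independent self-adjoint generators $x_1,\ldots,x_N$. We denote by $\mathcal O(X)$ the $*$-algebra which they generate. A closed subgroup $G\subset O_N^+$ acts on $X$ when
$$\Phi(x_j)=\sum_lu_{jl}\otimes x_l$$
defines a morphism $\Phi:\mathcal O(X)\to\mathcal O(G)\otimes\mathcal O(X)$. The biggest such $G$ is denoted $G^+(X)$.
\end{definition}

For algebraic $X\subset S^{N-1}_{\mathbb R,+}$ this is the notion in \cite{ba2}, where the existence of $G^+(X)$ is proved. The sphere equation plays no role in that proof, nor in ours. The complex manifolds of \cite{ba2} are covered too, by taking real and imaginary parts of the coordinates, and by using $U_N^+\subset O_{2N}^+$.

We fix $X$, and we set $R=\mathcal O(X)$. This is a finitely generated semiprime algebra satisfying $s_{2d}$. We identify an $n$-dimensional representation $p$ of $R$ with the tuple $(p(x_j))\in M_n^N$, on which $GL_n$ acts by conjugation. An element is called regular when it is not a zero divisor. We use the following classical facts, for which we refer to \cite{art}, \cite{pro}, \cite{rvo}, \cite{row}.

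\begin{theorem}
The algebra $R$ has the following properties:
\begin{enumerate}
\item It has finitely many minimal primes $\mathfrak p_i$, and their intersection is $0$.

\item Let $\mathfrak q$ be a prime ideal, and $n$ be the biggest dimension of an irreducible representation of $R/\mathfrak q$. Those of dimension $n$ form an irreducible variety $V(\mathfrak q)\subset M_n^N$, of dimension $m(\mathfrak q)+n^2-1$, where $m(\mathfrak q)$ is the Krull dimension of $R/\mathfrak q$. A $GL_n$-invariant subset of $V(\mathfrak q)$ is Zariski dense if and only if the kernels of its points have intersection $\mathfrak q$. If $\mathfrak q\subsetneq\mathfrak q'$ are primes, then $m(\mathfrak q)>m(\mathfrak q')$.

\item Write $V_i=V(\mathfrak p_i)\subset M_{k_i}^N$. By inverting the regular central elements of $R$ we obtain an algebra $Q=\bigoplus_iQ_i$, where $Q_i$ is central simple of degree $k_i$, and consists of the $GL_{k_i}$-equivariant rational maps from $V_i$ to $M_{k_i}$.

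\item There is a regular central element $c$ such that $R[c^{-1}]$ is an Azumaya algebra.
\end{enumerate}
\end{theorem}

We call the $V_i$ the components of $X$, and the elements of $Q$ the rational functions on $X$. We set $m_i=m(\mathfrak p_i)$. The involution of $R$ extends to $Q$, and each component has many real points:

\begin{proposition}
The smooth points of $V_i$ which are self-adjoint tuples form a nonempty real analytic manifold $Y_i$, of dimension $m_i+k_i^2-1$. Any nonempty open subset of $Y_i$ is Zariski dense in $V_i$.
\end{proposition}

\begin{proof}
Let $r\notin\mathfrak p_i$. Consider the product $J$ of the ideal generated by $r$, of the other minimal primes, and, if $k_i>1$, of the ideal generated by the values of $s_{2k_i-2}$. No factor is contained in $\mathfrak p_i$, so $J\neq0$, and some irreducible representation of $C(X)$ is nonzero on $J$. Its kernel in $R$ contains a minimal prime, which must be $\mathfrak p_i$. Its dimension is therefore $k_i$, and it is nonzero on $r$.

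Since $U_{k_i}$ is Zariski dense in $GL_{k_i}$, Theorem 1.2 (2) shows that the self-adjoint tuples are Zariski dense in $V_i$. Thus $V_i$ is an irreducible variety defined over $\mathbb R$, with dense real points, and the statement is standard for such varieties \cite{bcr}.
\end{proof}

The group $PU_{k_i}$ acts freely on $Y_i$. With respect to $\langle v,w\rangle=\sum_jTr(v_jw_j)$, the orthogonal complement of the orbit of $p$ is the following space, of dimension $m_i$:
$$H_p=\Big\{v\in T_pY_i\ \Big|\ \sum_j[p_j,v_j]=0\Big\}$$

By projecting the constant vector fields onto the spaces $H_p$ we obtain rational vector fields, with no poles on $Y_i$, which span $H_p$ at each point. We call them the horizontal fields. By Nagano's theorem \cite{nag}, the points which can be reached from a given point by following these fields form a connected immersed analytic submanifold $\Pi\subset Y_i$, called a \emph{leaf}. Its tangent spaces are spanned by the horizontal fields and their iterated brackets. We will often use two consequences of this:
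\begin{enumerate}
\item[(A)] If an analytic function on a connected open subset of $\Pi$ vanishes at a point, along with all its iterated horizontal derivatives, then it is zero. In particular, a function killed by the horizontal fields is locally constant on $\Pi$.

\item[(B)] The conjugation map $U_{k_i}\times\Pi\to Y_i$ is a submersion. So the unitary conjugates of any nonempty open subset of $\Pi$ are Zariski dense in $V_i$.
\end{enumerate}

\begin{definition}
A rational function is called parallel when it is killed by the horizontal fields. The parallel functions form a $*$-subalgebra $D=\bigoplus_iD_i$ of $Q$. We write $D=C(\Omega)$.
\end{definition}

\begin{proposition}
$D$ is a finite dimensional $C^*$-algebra. Moreover:
\begin{enumerate}
\item If $R$ is a domain, then $\Omega$ is a point.

\item If $R$ is commutative, then $\Omega$ is the set of components of $X$.
\end{enumerate}
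\end{proposition}

\begin{proof}
If $f\in D_i$ is defined at $p\in Y_i$ and vanishes there, then $f=0$, by (A) and (B). Any finitely many functions are defined at a common point, so $\dim D_i\leq k_i^2$. Evaluation at a generic point of $Y_i$ is then an injective $*$-morphism $D_i\to M_{k_i}$.

In case (1), $Q$ is a division algebra, so its only finite dimensional subalgebra is $\mathbb C$. In case (2) we have $k_i=1$, and so $D_i=\mathbb C$.
\end{proof}

For each $i$ we fix a point $\pi_i\in Y_i$ at which all the elements of $D_i$ are defined, and we let $\Pi_i$ be its leaf. When working with a single component we drop the index $i$, and we denote by $D(\pi)\subset M_k$ the algebra of the values at $\pi$ of the parallel functions. The next group plays the role of an algebraic holonomy group.

\begin{proposition}
Let $L\subset M_k^N$ be the complex linear span of $\Pi$, and set:
$$\Gamma=\left\{g\in GL_k\cap D(\pi)'\ \Big|\ gLg^{-1}=L\right\}$$
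Then the linear span of $\Gamma$ is the whole commutant $D(\pi)'$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is stable under taking adjoints. By the bicommutant theorem, it is enough to show that any $T\in M_k$ commuting with $\Gamma$ belongs to $D(\pi)$.

For $q\in Y$, let $L_q$ be the span of the leaf of $q$. By (A), this is the span of the values at $q$ of the inclusion $Y\to M_k^N$ and of its iterated horizontal derivatives. These are rational maps with no poles on $Y$. Thus, outside a proper subvariety, $q\to L_q$ is a rational map to a Grassmannian. With $f_1,\ldots,f_r$ being a basis of $D_i$, we obtain a rational map:
$$\lambda(q)=(L_q,f_1(q),\ldots,f_r(q))$$

Set $\lambda_0=(L,f_1(\pi),\ldots,f_r(\pi))$, whose stabilizer is $\Gamma$. If $q=gpg^{-1}$, with $g\in U_k$ and with $p\in\Pi$ close to $\pi$, then $\lambda(q)=g\cdot\lambda_0$. These points are Zariski dense, and the $GL_k$-orbits are locally closed. So $\lambda$ is a rational map from $V$ to the orbit $GL_k/\Gamma$.

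By composing with $g\Gamma\to gTg^{-1}$ we obtain a rational map $f$ satisfying $f(gpg^{-1})=gTg^{-1}$, at the generic points as above. By density, $f$ is equivariant and parallel. Thus $f\in D_i$, and by continuity $f(\pi)=T$.
\end{proof}

\section{Horizontal families}

We fix from now on a closed subgroup $G\subset O_N^+$ acting on $X$. We set $A=\mathcal O(G)$, and we denote by $\bar A$ its reduced $C^*$-completion. The Haar state $h$ is a faithful trace on $\bar A$, and the antipode satisfies $S^2=id$ \cite{wor}.

For any tuple $p\in M_k^N$ we define elements of $A\otimes M_k$, depending linearly on $p$, by:
$$\xi_j(p)=\sum_lu_{jl}\otimes p_l$$

If $p$ is a representation of $R$, these are the images of the coordinates under the morphism $\Phi_p=(id\otimes p)\Phi$. The relation $u^tu=1$ gives, for any two tuples $p,q$:
\begin{equation}
\sum_j\xi_j(p)\xi_j(q)=1\otimes\sum_jp_jq_j
\end{equation}

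In particular $\sum_j[\xi_j(p),\xi_j(v)]=0$ whenever $v\in H_p$. We use this through the following lemma. Here analytic maps are required to take values in a finite dimensional subspace.

\begin{lemma}
Let $B$ be a $*$-algebra with a faithful positive trace $\tau$. Let $\eta_1,\ldots,\eta_N:\Pi\to B$ be analytic and self-adjoint, with $\sum_j[\eta_j,\delta\eta_j]=0$ for any horizontal field $\delta$. Let $T$ be an analytic map from an open subset of $\Pi$ to $B$. Then:
$$[\eta_j(p),T(p)]=0,\ \forall j,p\quad\implies\quad[\eta_j(q),T(p)]=0,\ \forall j,p,q$$
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the space of the maps $T$, on the given open set, which satisfy the condition on the left. For $T\in\mathcal T$ we differentiate, and we obtain $[\eta_j,\delta T]=-[\delta\eta_j,T]$. Since $\eta_j$ commutes with $T$, the Jacobi identity gives:
$$\sum_j[\eta_j,[\eta_j,\delta T]]=-\Big[\sum_j[\eta_j,\delta\eta_j],T\Big]=0$$

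We multiply by $(\delta T)^*$ and apply $\tau$. This gives:
$$\sum_j\tau\big([\eta_j,\delta T]^*[\eta_j,\delta T]\big)=0$$

Thus $\delta T\in\mathcal T$. Now if a map $\zeta$ commutes pointwise with all of $\mathcal T$, then so does $\delta\zeta$, because $[\delta\zeta,T]=-[\zeta,\delta T]=0$. So all the iterated horizontal derivatives of $\eta_j$ commute pointwise with $T$. For fixed $p$, we conclude by applying (A) to $q\to[\eta_j(q),T(p)]$.
\end{proof}

We also need to know that denominators remain regular under the coaction.

\begin{lemma}
Let $z\in R$ be central and regular.
\begin{enumerate}
\item For any algebra $B$ containing $A$, left multiplication by $\Phi(z)$ is injective on $B\otimes Q$.

\item For any finite dimensional subspace $A_0\subset\bar A$, left multiplication by $\Phi_p(z)$ is injective on $A_0\otimes M_k$, for generic $p\in V$, and for $p$ in a dense open subset of $\Pi$.
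\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $b\otimes r\to\Phi(r)(b\otimes1)$ is a bijection of $B\otimes R$. Its inverse is $b\otimes r\to((S\otimes id)\Phi(r))(b\otimes1)$. It transforms left multiplication by $1\otimes z$ into left multiplication by $\Phi(z)$. So the latter is injective on $B\otimes R$, and then on $B\otimes Q$, by clearing denominators.

(2) By (1) the multiplication map is injective on $A_0\otimes Q_i$, and it is linear over the center of $Q_i$. When extending the scalars to $\mathbb C(V)$, the algebra $Q_i$ becomes $M_k(\mathbb C(V))$, and our map becomes the one in the statement, at the generic point of $V$. So injectivity holds on a nonempty Zariski open subset of $V$. This subset is invariant under conjugation, and by (B) it meets every nonempty open subset of $\Pi$.
\end{proof}

We can now prove the main technical result. Each algebra $\Phi_p(R)$ satisfies $s_{2d}$, and the point is that they do so jointly, along a leaf.

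\begin{theorem}
Let $P\subset A\otimes M_k$ be the $*$-algebra generated by all the $\Phi_p(R)$ with $p\in\Pi$.
\begin{enumerate}
\item $P$ is normalized by $1\otimes\Gamma$.

\item If $z\in R$ is central and $p\in\Pi$, then $\Phi_p(z)$ is central in $P$.

\item $P$ satisfies the identity $s_{2d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By linearity, $P$ is generated by the elements $\xi_j(v)$ with $v\in L$. Conjugation by $1\otimes g$ sends $\xi_j(v)$ to $\xi_j(gvg^{-1})$.

(2) Let $M$ be the algebra of the analytic maps $\Pi\to P$. We have a morphism $\psi:R\to M$, given by $\psi(r)(p)=\Phi_p(r)$. By formula (1), Lemma 2.1 applies to $\eta_j=\xi_j$, with the trace $h\otimes Tr$. It shows that any element of $M$ commuting with $\psi(R)$ takes central values, and so is central in $M$. This applies in particular to $\psi(z)$.

(3) Let $c$ be as in Theorem 1.2 (4). The element $\psi(c)$ is central, and it is regular by Lemma 2.2 (2). So $M$ embeds into $M'=M[\psi(c)^{-1}]$, and $\psi$ extends to a morphism $R[c^{-1}]\to M'$, which maps the center into the center.

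Since $R[c^{-1}]$ is Azumaya, $M'$ is the product of the image of this morphism and of its centralizer. An element of the centralizer has the form $T\psi(c)^{-n}$, with $T\in M$ commuting with $\psi(R)$, so it is central, by the proof of (2). Thus $M'$ is spanned by $\psi(R)$ over its center. The identity $s_{2d}$ being multilinear, it holds in $M'$, and so in $P\subset M$.
\end{proof}

\section{Rigidity results}

In order to pass from $P$ to $A$ we must take matrix entries. This destroys polynomial identities in general, but not in the presence of a big normalizer:

\begin{lemma}
Let $P_0\subset A\otimes M_n$ be a $*$-subalgebra satisfying $s_{2d}$, and normalized by a subgroup of $GL_n$ which spans $M_n$. Then the algebra $A_0\subset A$ generated by the entries of the elements of $P_0$ satisfies $s_{2dn}$.
\end{lemma}

\begin{proof}
The space $P_0\cdot(1\otimes M_n)$ is an algebra, by the normalization assumption. It contains $1\otimes M_n$, so it equals $B=A_0\otimes M_n$. Thus $B$ is generated by $n^2$ elements as a left $P_0$-module.

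Let $E$ be a simple $B$-module. It is finitely generated over $P_0$, so it has a simple quotient $E_0$ as a $P_0$-module. Since $P_0$ has countable dimension and satisfies $s_{2d}$, Kaplansky's theorem gives $\dim E_0\leq d$. The natural map of $B$-modules
$$E\to Hom_{P_0}(B,E_0)$$
is nonzero, hence injective, and so $\dim E\leq n^2d$. Thus the simple $A_0$-modules have dimension at most $nd$.

Finally, $A_0$ has countable dimension, so its Jacobson radical is nil, by Amitsur's theorem. Being a $*$-subalgebra of a $C^*$-algebra, $A_0$ has no nonzero nil ideals. So its simple modules separate its elements, and the result follows.
\end{proof}

\begin{theorem}
Let $X$ be a matrix manifold of degree $d$. If $\Omega$ is a point, and in particular if $\mathcal O(X)$ is a domain, then $G^+(X)$ has degree at most $d^2$.
\end{theorem}

\begin{proof}
Since $D=\mathbb C$ there is only one component, and by Proposition 1.6 the group $\Gamma$ spans $M_k$. By Theorem 2.3 and Lemma 3.1, the entries of the elements of $P$ generate an algebra satisfying $s_{2dk}$, and so $s_{2d^2}$.

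This algebra contains the elements $\sum_l\omega(p_l)u_{jl}$, with $p\in\Pi$ and $\omega\in M_k^*$. The vectors $(\omega(p_l))_l$ span $\mathbb C^N$. Indeed, a linear combination of the coordinates which vanishes on $\Pi$ vanishes on $V$, by (B), and so is zero in $R$. Thus our algebra contains all the $u_{jl}$, and equals $A$.
\end{proof}

At $d=1$ the statement is that an irreducible real algebraic set has only classical affine isometries, whatever its singularities. In general the exponent 2 is needed:

\begin{proposition}
For $N\geq3$ odd, the twisted sphere $\bar S^{N-1}_\mathbb R$ has degree $d=2^{(N-1)/2}$, its space $\Omega$ is a point, and its quantum isometry group $\bar O_N$ has degree $d^2$.
\end{proposition}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_N\in M_d$ be anticommuting self-adjoint unitaries. The squares of the coordinates are central, so by the theory of Clifford algebras any irreducible representation is contained in one of the following:
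$$p_t=(t_1\gamma_1,\ldots,t_N\gamma_N),\qquad t\in S^{N-1}_\mathbb R$$

These are irreducible when all the $t_j$ are nonzero. So the degree is $d$, and there is one component, in which the conjugates of the $p_t$ are dense. The family $p_t$ is horizontal. A parallel function therefore restricts to a rational function of $t$ with zero derivative, which is a constant $T$. Conjugation by $\gamma_j$ preserves the family, so $T$ commutes with all the $\gamma_j$, and is scalar.

The quantum isometry group is $\bar O_N$, by \cite{ba1}. Pick $v\in O_N$ with no zero entries. Then $u_{jl}\to v_{jl}\gamma_j\otimes\gamma_l$ is a representation of $C(\bar O_N)$ on $\mathbb C^d\otimes\mathbb C^d$. Its image contains all the $\gamma_j\gamma_l\otimes1$ and $1\otimes\gamma_j\gamma_l$, which generate $M_d\otim{}M_d$ because $N$ is odd. So it is irreducible, of dimension $d^2$.
\end{proof}

In this example $\Gamma$ is finite, modulo the scalars. The half-liberated sphere behaves differently. Its model from \cite{bdu} is:
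$$x_j\to\begin{pmatrix}0&z_j\\ \bar z_j&0\end{pmatrix},\qquad z\in S^{N-1}_\mathbb C$$

Here the horizontal directions are those orthogonal to the Hopf fibres, and $\Gamma$ is the normalizer of the diagonal torus of $GL_2$. So $\Omega$ is again a point, and Theorem 3.2 applies to twisting and to half-liberation alike.

\section{Finite quotients}

We go back to an arbitrary matrix manifold, and we show that $G$ acts on $\Omega$. The difficulty is that the parallel functions have denominators, which might vanish on a part of the family $\Phi_p$. We first rule this out.

Let $\bar P_i\subset\bar A\otimes M_{k_i}$ be the closure of the algebra in Theorem 2.3, for the leaf $\Pi_i$. An irreducible representation $\theta:\bar P_i\to M_n$ has $n\leq d$. It produces a family of representations of $R$, depending linearly on $p\in\Pi_i$:
$$\phi(p)=\theta\circ\Phi_p=(\theta\xi_1(p),\ldots,\theta\xi_N(p))$$

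By formula (1), we have $\sum_j[\phi(p)_j,\phi(v)_j]=0$ for any $v\in H_p$.

\begin{proposition}
For any $\theta$ as above, $\phi(p)$ is irreducible for $p$ in a dense open subset of $\Pi_i$, and $\mathfrak q=\bigcap_p\ker\phi(p)$ is a minimal prime of $R$.
\end{proposition}

\begin{proof}
We drop the index $i$ in the first three steps.

(1) We claim that $\phi$ is injective on the real span of $\Pi$. For $v\neq0$ in this span, set $b=\sum_jv_j^2\neq0$. By formula (1) we have $1\otimes b\in P$, and $\sum_j\phi(v)_j^2=\theta(1\otimes b)$. So it is enough to show that the ideal $J\subset P$ generated by $1\otimes b$ contains $1$.

The map $\Delta\otimes id$ sends $P$ into $A\otimes P$ and fixes $1\otimes b$, so it sends $J$ into $A\otimes J$. Thus the faithful expectation $E:A\otimes M_k\to1\otimes M_k$ coming from $h$ maps $J$ into $J\cap(1\otimes M_k)$. The latter is a nonzero finite dimensional $C^*$-algebra, with unit $1\otimes e$, say. For $y\in J$, the element $y'=y(1-1\otimes e)$ satisfies $E(y'^*y')=0$, so $y'=0$. Thus $1\otimes e$ is a unit for $J$, and so is central in $P$. By applying $\varepsilon\otimes id$, we see that $e$ commutes with $\pi(R)=M_k$. So $e=1$, as claimed.

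(2) Pick $p_0\in\Pi$ where the commutant of $\phi(p)$ has minimal dimension. Near $p_0$ these commutants form an analytic vector bundle. By Lemma 2.1, applied to $\eta_j=\theta\xi_j$, an element of the commutant at $p_0$ commutes with all the $\phi(q)$, hence with $\theta(P)=M_n$. So $\phi(p_0)$ is irreducible. By analyticity, the same holds on a dense open set.

It follows that $\mathfrak q$ is prime. Indeed, given $a,b\notin\mathfrak q$, we can find an irreducible $\phi(p)$ which is nonzero on both, and then $aRb\not\subset\mathfrak q$. Also, the irreducible $\phi(p)$ belong to $V(\mathfrak q)$.

(3) When $\phi(p)$ is irreducible, its unitary orbit has dimension $n^2-1$. The space $\phi(H_p)$ is orthogonal to this orbit, and has dimension $m_i$, by (1). So $V(\mathfrak q)$ contains a real manifold of self-adjoint tuples of dimension $m_i+n^2-1$, and therefore:
$$m(\mathfrak q)\geq m_i$$

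(4) Given an integer $m$, let $I$ be the intersection of the $\mathfrak p_j$ with $m_j>m$, and let $I'$ be the intersection of the remaining ones. Then $I'$ is the annihilator of $I$.

Assume $m_i>m$. By (3), any prime $\mathfrak q$ coming from $\bar P_i$ contains some $\mathfrak p_j$ with $m_j>m$, and so contains $I$. Since the representations $\theta$ separate the elements of $\bar P_i$, we get $\Phi_p(I)=0$ for $p\in\Pi_i$. By (B), this gives $\Phi(I)\subset A\otimes\mathfrak p_i$. Intersecting over these indices $i$, we obtain $\Phi(I)\subset A\otimes I$.

By using the antipode we have then $1\otimes I\subset\Phi(I)(A\otimes1)$. Thus $\Phi(I')(1\otimes I)=0$, and so $\Phi(I')\subset A\otimes I'$.

(5) Now fix $i$ and $\theta$, and take $m=m_i$ in (4). We have $I'\subset\mathfrak p_i$, so $\Phi_p(I')=0$ for $p\in\Pi_i$, and hence $I'\subset\mathfrak q$. Thus $\mathfrak q$ contains some $\mathfrak p_j$ with $m_j\leq m_i\leq m(\mathfrak q)$. By Theorem 1.2 (2), this forces $\mathfrak q=\mathfrak p_j$.
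\end{proof}

Let $\widetilde R\subset Q$ be the $*$-algebra generated by $R$ and $D$. It corresponds to a birational modification of $X$ which is fibred over $\Omega$. For a classical manifold this is the disjoint union of the irreducible components.

\begin{theorem}
The coaction of $G$ on $R$ extends uniquely to a coaction on the $*$-algebra $\widetilde R$. This extension satisfies $\Phi(D)\subset A\otimes D$, so $G$ acts on $\Omega$. Also, $\Phi_{\pi_i}(D)\subset\bar P_i$ for any $i$.
\end{theorem}

\begin{proof}
Let $f\in D$, and write $f=z^{-1}a$, with $a\in R$ and with $z$ central and regular. We have to solve the equation $\Phi(z)F=\Phi(a)$. By Lemma 2.2 (1) it has at most one solution, which gives the uniqueness.

(1) We first solve it on a leaf $\Pi_i$. Let $\theta$ be an irreducible representation of $\bar P_i$, and let $\mathfrak p_j$ be the minimal prime from Proposition 4.1. The conjugates of the irreducible $\phi(p)$ are Zariski dense in $V_j$. So, on some connected open subset of $\Pi_i$, we have $\phi(p)\in Y_j$ and $\theta\Phi_p(z)\neq0$. On this set $\phi$ preserves horizontality, so $f(\phi(p))$ is a constant matrix $F_\theta$, by (A). By analyticity:
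$$\theta\Phi_p(a)=\theta\Phi_p(z)F_\theta,\qquad\forall p\in\Pi_i$$

The elements $\Phi_p(z)$ are central in $\bar P_i$, and we have just seen that no $\theta$ kills all of them. By compactness there are points $q_1,\ldots,q_r\in\Pi_i$ such that $y=\sum_l\Phi_{q_l}(z)^*\Phi_{q_l}(z)$ is invertible in $\bar P_i$. We set:
$$F_i=y^{-1}\sum_l\Phi_{q_l}(z)^*\Phi_{q_l}(a)\in\bar P_i$$

Then $\theta(F_i)=F_\theta$ for any $\theta$, and so $\Phi_p(z)F_i=\Phi_p(a)$ for any $p\in\Pi_i$.

(2) Let $A_0\subset\bar A$ be the span of the entries of $F_i$. For $q\in V_i$ consider the linear equation:
$$\Phi_q(z)T=\Phi_q(a),\qquad T\in A_0\otimes M_{k_i}$$

At $q=gpg^{-1}$, with $g$ unitary and $p\in\Pi_i$, it has the solution $(1\otimes g)F_i(1\otimes g^{-1})$. These points are Zariski dense. By Lemma 2.2 (2) and Cramer's rule, the equation has a unique solution $T(q)$ for generic $q$, and this is rational in $q$. It is equivariant, by uniqueness, and it is parallel, being constant on the leaves $g\Pi_ig^{-1}$. Thus $T\in A_0\otimes D_i$, and $T(\pi_i)=F_i$.

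By summing over $i$, we obtain an element $F\in\bar A\otimes D$ satisfying $\Phi(z)F=\Phi(a)$.

(3) Consider all the fractions $z^{-1}a\in Q$ for which this equation has a solution $F\in\bar A\otimes Q$. By Lemma 2.2 (1), the solution depends only on the fraction, and commutes with $\Phi(z')$ for any central $z'\in R$. It follows that these fractions form a $*$-algebra, on which $z^{-1}a\to F$ is an injective $*$-morphism extending $\Phi$. By (2) we obtain an injective $*$-morphism $\Phi:\widetilde R\to\bar A\otimes\widetilde R$, with $\Phi(D)\subset\bar A\otimes D$.

The elements $(\Delta\otimes id)F$ and $(id\otimes\Phi)F$ are both solutions of:
$$((\Delta\otimes id)\Phi(z))\,T=(\Delta\otimes id)\Phi(a)$$

They coincide, by Lemma 2.2 (1) applied to the embedding $\Delta:A\to\bar A\otimes_{\min}\bar A$. So $\Phi$ is coassociative.

(4) Finally, the isotypic projections of $\Phi$ are orthogonal idempotents on $D$, whose ranges are $A$-comodules. Since $h$ is faithful on $\bar A$, their common kernel is $\ker\Phi=0$. As $D$ is finite dimensional, it is the sum of these ranges. So $\Phi(D)\subset A\otimes D$.
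\end{proof}

The minimal projections of $D$ play the role of the points of $\Omega$, and the corners $e\widetilde Re$ are the fibres. Along the fibres, rigidity always holds:

\begin{theorem}
Let $e\in D$ be a minimal projection, and assume that $G$ fixes it, in the sense that $\Phi(e)=1\otimes e$. Then $G$ acts on $e\widetilde Re$ through a quotient of degree at most $d^2$.
\end{theorem}

\begin{proof}
We work on the component containing $e$. Let $\widetilde P\subset A\otimes M_k$ be the $*$-algebra generated by $P$ and $\Phi_\pi(D)$. It is contained in $\bar P$, so it satisfies $s_{2d}$. It contains $\Phi_p(\widetilde R)$, for $p\in\Pi$ close to $\pi$. It is also normalized by $\Gamma$, because $\Phi_\pi(D)\subset A\otimes D(\pi)$.

The projection $\bar e=1\otimes e(\pi)$ belongs to $\widetilde P$ and commutes with $\Gamma$. Since $e$ is minimal, Proposition 1.6 shows that the restriction of $\Gamma$ to the range of $e(\pi)$ spans all the endomorphisms of this space. By Lemma 3.1, the entries of the elements of $\bar e\widetilde P\bar e$ generate an algebra satisfying $s_{2d^2}$. By (B), the points $p\in\Pi$ close to $\pi$ separate the elements of $e\widetilde Re$. So this algebra contains all the coefficients of the coaction on $e\widetilde Re$.
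\end{proof}

\section{Classical manifolds}

At $d=1$ the above results determine $G^+(X)$ completely. Let $X\subset S^{N-1}_\mathbb R$ be a real algebraic set spanning $\mathbb R^N$. Let $X_i$ be its irreducible components, and $L_i\subset\mathbb R^N$ be their real spans. We denote by $K_{ij}$ the compact, possibly empty, set of the linear isometries $L_i\to L_j$ which map $X_i$ onto $X_j$.

\begin{definition}
$C(W)$ is the universal $C^*$-algebra generated by non-unital $*$-morphisms $\nu_{ij}:C(K_{ij})\to C(W)$, such that the projections $\nu_{ij}(1)$ form a magic unitary. We let
$$w_{ji}\in C(W)\otimes Hom(L_i,L_j)$$
be the image of the identity function of $K_{ij}$, and we set $w=(w_{ji})$.
\end{definition}

Assume that the components fall into isometry classes, the class $t$ having $n_t$ members, with isometry group $K_t$. After identifying isometric components, the $\nu_{ij}$ with $j$ fixed amount to a copy of $C(K_t)$ commuting with one line of the magic unitary. This is Bichon's presentation of the free wreath product \cite{bic}. Thus $W$ is the dual free product of the quantum groups $K_t\wr_*S_{n_t}^+$, with orthogonal fundamental corepresentation $w$.

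The relative position of the components is recorded by the Gram operator $\Sigma^*\Sigma$, where $\Sigma:\bigoplus_iL_i\to\mathbb R^N$ is the sum map.

\begin{theorem}
$G^+(X)$ is the closed subgroup of $W$ defined by the relation $\Sigma^*\Sigma\in End(w)$.
\end{theorem}

\begin{proof}
Let $H\subset W$ be this subgroup, and set $G=G^+(X)$.

(1) By Theorem 2.3 the algebra $\bar P_i$ is commutative. A character of it is determined by the associated linear map $\phi:L_i\to\mathbb R^N$, which is isometric, by formula (1). By Proposition 4.1, the set $\phi(X_i)$ is Zariski dense in some $X_j$. It is also algebraic, so $\phi\in K_{ij}$. Thus $\bar P_i$ is a quotient of $\bigoplus_jC(K_{ij})$, and we obtain morphisms $\nu_{ij}:C(K_{ij})\to\bar A$.

Let $1_j\in D$ be the characteristic function of the $j$-th component. The construction in Theorem 4.2 gives:
$$\Phi(1_j)=\sum_i\nu_{ij}(1)\otimes1_i$$

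Being the matrix of an action on a finite set, $(\nu_{ij}(1))$ is magic \cite{wan}, \cite{bi2}. So we have a morphism $C(W)\to\bar A$. The image of $w$ is the matrix of the coaction on the subspace $\bigoplus_j1_jL_j^*$ of $\widetilde R$, so it is a corepresentation of $G$. By construction $u\Sigma=\Sigma w$. Since $\Sigma$ is onto, we deduce that $G\subset W$. Since $u,w$ are unitary, $\Sigma^*\Sigma$ commutes with $w$. Thus $G\subset H$.

(2) Conversely, over $H$ the operator $|\Sigma|$ commutes with $w$. By polar decomposition, there is an orthogonal corepresentation $u$ of $H$ on $\mathbb R^N$ such that $u\Sigma=\Sigma w$. For $p\in X_i$, the vector $up=\sum_jw_{ji}p$ is the image of the $X$-valued function $\phi\to\phi(p)$ on $\bigsqcup_jK_{ij}$. So its entries commute and satisfy the equations of $X$, which means that $H$ acts on $X$.

These functions separate the points of $\bigsqcup_jK_{ij}$, because $\phi$ determines $j$. By the Stone--Weierstrass theorem, the entries of $u$ generate $C(H)$. Thus $H\subset G$, compatibly with the inclusion in (1), and so $G=H$.
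\end{proof}

When $X$ is irreducible we obtain its usual group of linear isometries. When the spaces $L_i$ are pairwise orthogonal, we obtain $W$ itself. When $X$ is finite we obtain the quantum permutation group commuting with the Gram matrix. For the sphere $S^{N-1,0}_\mathbb R$ of \cite{ba2}, which has $2N$ points, this is $H_N^+\subset S_{2N}^+$.

\section{Arbitrary actions}

The bound $d^2$ does not depend on the number of coordinates, and this allows us to leave the affine setting. For an action of a compact quantum group on a $C^*$-algebra $B$, we denote by $\mathcal B\subset B$ the dense $*$-subalgebra spanned by the finite dimensional $\mathcal O(G)$-comodules. The action is faithful when the coefficients of $\mathcal B$ generate $\mathcal O(G)$.

\begin{theorem}
Let $G$ be a compact quantum group of Kac type, acting faithfully on a $C^*$-algebra $B$ of degree $d<\infty$. Then $G$ has degree at most $d^2$ in each of the following cases:
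\begin{enumerate}
\item $\mathcal B$ is a domain.

\item The action is ergodic, and $\mathcal B$ has no finite dimensional invariant $*$-subalgebra other than $\mathbb C$.

\item The action is ergodic, and $B$ has no projections other than $0,1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a finite dimensional self-adjoint subcomodule of $\mathcal B$, and let $R$ be the algebra which it generates. In a self-adjoint basis, its corepresentation $u$ has self-adjoint entries. The positive definite matrix $(h\otimes id)(u^*u)$ is real, because $h$ is a trace. So we can make $u$ unitary by a real change of basis, and we are then in the setting of Definition 1.1, for a quotient of $G$.

The algebra $\mathcal O(G)$ is the increasing union of the Hopf algebras of these quotients. By Theorem 3.2, it is enough to prove that $D=\mathbb C$ for each such $R$. In case (1) this is Proposition 1.5. Also, (3) is a particular case of (2).

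In case (2), consider the right ideal $I=\{r\in R\,|\,Dr\subset R\}$. It is nonzero, since it contains a common denominator for $D$. By Theorem 4.2 we have $1\otimes D\subset(A\otimes1)\Phi(D)$, and so for any $r\in I$:
$$(1\otimes D)\Phi(r)\subset(A\otimes1)\Phi(Dr)\subset A\otimes R$$

Thus $\Phi(I)\subset A\otimes I$. For $r\in I$ nonzero, the element $(h\otimes id)\Phi(rr^*)$ is nonzero, invariant, and belongs to $I$. By ergodicity we get $1\in I$. So $D$ is a finite dimensional invariant $*$-subalgebra of $R$, and hence $D=\mathbb C$.
\end{proof}

As an application, take $G=O_N^+$ with $N\geq3$, or $G=S_N^+$ with $N\geq5$. By the fusion rules, all the nontrivial quotients of $G$ have exponential growth, whereas finitely generated algebras with a polynomial identity have polynomial growth. So any action of $G$ satisfying one of (1), (2), (3) is trivial. For commutative $B$, case (3) of this statement is in \cite{ftw}.

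Several questions remain. First, $\Omega\neq\{pt\}$ is a necessary condition for symmetries of infinite degree, but it is not sufficient. By Theorem 5.2, deciding when such symmetries occur includes the corresponding problem for finite graphs, where questions of this type meet undecidability \cite{dsl}. One can still ask for a version of Theorem 5.2 at $d>1$, describing $G^+(X)$ in terms of $\Omega$ and of the classical isometries of the leaves.

Second, the Kac assumption in Theorem 6.1 is used in formula (1) and in Lemma 2.1, and we do not know if it can be removed. Finally, our results do not cover the manifolds of infinite degree, such as the free polygonal spheres and the irrational noncommutative tori. Formula (1) and Lemma 2.1 make sense for representations in any tracial algebra, and it would be interesting to find a replacement there for the Azumaya argument in Theorem 2.3.

\end{document}
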